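# Global centers of polynomial Newton systems without blow-ups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Christopher, Zhang and Zhang characterized monodromy at infinity and global centers for polynomial Newton systems, and proved that a nonlinear system of this kind has no isochronous global center. We give short proofs of all three results. Their iterated desingularization is replaced by one inequality for the limit of an explicit rational function.

## 1. Introduction

Consider the real polynomial Newton system
$$\dot x=y,\qquad \dot y=P_0(x)+P_1(x)y+\dots+P_m(x)y^m,\qquad P_m\ne0. \tag{N}$$
It is *monodromic at infinity* if no half-orbit tends to a point of the equator of the Poincaré sphere, that is, to infinity with a limiting direction. An isolated equilibrium is *monodromic* if nearby orbits turn around it. A center is *global* if all other orbits are nonconstant and periodic, and *isochronous* if the period is constant.

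### Known results

Christopher, Zhang and Zhang [1] proved the following for $m\ge2$.

- Monodromy at infinity forces $m=2$. It is characterized by sign conditions and the absence of certain formal invariant curves [1, Theorem 2.1].
- The global centers fall into three families [1, Theorem 3.2].
- None of them is isochronous [1, Theorem 4.1].

Together with earlier results for $m\le1$ [2, 3], this answers a question of Conti for (N). Theirs is the only proof I know. It uses a toroidal compactification, iterated Newton-polygon blow-ups, normal forms and passage times at the resulting saddles, the classification of local centers in [4], an isochronicity criterion from [3], and Liouville's theorem on elementary integrals.

### Statements

For $m\le 2$ write (N) as
$$\dot x=y,\qquad \dot y=-a(x)+b(x)y-c(x)y^2. \tag{1}$$
Put $C=\int_0^x c$ and $E=\exp C$. If $b\neq0$, define
$$e=\frac{ac}{b^2}+\frac1b\Big(\frac ab\Big)',\qquad \Lambda=16\,C^2\Big(e-\frac14\Big),\qquad \lambda_\pm=\lim_{x\to\pm\infty}\Lambda\in[-\infty,\infty].$$
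Both $e$ and $\Lambda$ are rational functions.

**Theorem 1.** If (N) is monodromic at infinity, then $m\le2$. If $ac\ne0$, then (1) is monodromic at infinity if and only if

**(M)** $a$ and $c$ have odd degree and positive leading coefficient, and either $b=0$ or $\min(\lambda_+,\lambda_-)>1$.

As in [1], we exclude $a=0$, for which the $x$-axis consists of equilibria.

**Theorem 2.** Let $c\neq0$, and let the origin be a monodromic equilibrium of (1), possibly nilpotent. It is a global center if and only if $xa(x)>0$ for $x\ne0$, (M) holds, and one of the following holds.

- **(C1)** $b=0$.
- **(C2)** $(a,b,c)=(\hat a(r),\hat b(r),\hat c(r))\,r'$ for real polynomials $\hat a,\hat b,\hat c$ and $r=x^{2k}+O(x^{2k+1})$, $k\ge1$.
- **(C3)** $b$ changes sign at $0$, and $e$ is constant.

**Theorem 3.** The only system (N) with an isochronous global center is the harmonic oscillator.

### What is new

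The closed formula (M) is new, as is the proof of the three theorems without desingularization. Sections 2–4 contain that proof. Section 5 is needed only to recover the formulations in [1] in terms of formal curves. No result of [1], [3] or [4] is assumed.

Several ideas are borrowed.

- The threshold in (M) is an analogue of Kneser's constant for Euler's equation. For its role in nonlinear oscillation, see Sugie and Hara [5].
- Lemma 6 is essentially due to Cherkas [6], Christopher [7], and Christopher and Schlomiuk [4]. We prove it so as to include nilpotent centers.
- Lemma 7 combines symmetrization in the manner of [3] with Sabatini's coordinates [8]. For odd $a,b,c$, a version of its quadratic equation and a transcendence argument appear in [1].

## 2. Orbits at infinity

Off the $x$-axis, the orbits of (1) are the graphs of solutions of
$$yy'=-a+by-cy^2. \tag{2}$$
For bounded $x$ and $|y|\ge1$ we have $y'=O(|y|)$, so these solutions do not blow up at finite $x$.

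An *escape at $+\infty$* is a nowhere zero solution of (2) on some half-line $[L,\infty)$. Escapes at $-\infty$ are defined likewise. The reflection $(x,t)\mapsto(-x,-t)$ exchanges the two ends. It replaces each coefficient $p\in\{a,b,c\}$ by $-p(-x)$, and $\Lambda$ by $\Lambda(-x)$.

**Lemma 4.** If $m\geq3$, then (N) is not monodromic at infinity. If $a\ne0$, then (1) is monodromic at infinity if and only if it has no escape at either end.

*Proof.* Let $m\ge3$ and $v=1/y$. Then
$$\frac{dx}{dv}=-\frac{v^{m-3}}{P_m+P_{m-1}v+\dots+P_0v^m}.$$
If $P_m(x_0)\ne0$, the solution with $x(0)=x_0$ gives an orbit tending vertically to infinity.

Now suppose that a half-orbit of (1) tends to infinity with a limiting direction. Then $y$ eventually has a fixed sign. This is clear unless the direction is horizontal. In that case $a(x)$ eventually has a fixed sign, so the $x$-axis can be crossed in one direction only. Thus the half-orbit is eventually a graph over $x$. Since there is no blow-up, this graph is an escape.

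Conversely, let $y(x)$ be an escape. The vector field is polynomial, so each line $y=\mu x$ is either invariant or, far out, crossed in one direction only. Hence the sign of $y/x-\mu$ is eventually constant for every $\mu$, and $y/x$ has a limit in $[-\infty,\infty]$. ∎

**Proposition 5.** Let $ac\ne0$. There is no escape at $+\infty$ if and only if $a,c>0$ for large $x$ and either $b=0$ or $\lambda_+>1$.

*Proof.* Throughout, $x$ is large.

*Step 1: signs.* If $a<0$, then $(y^2)'>0$ for small $|y|$, locally uniformly in $x$. Solutions cannot reach $y=0$, so they escape.

If $c<0$, then $E$ decays at least exponentially. Choose $L$ with $\int_L^\infty(|b|E+|a|E^2)<1$. The function $Z=Ey$ satisfies $Z'=bE-aE^2/Z$. The solution with $Z(L)=2$ therefore stays in $(1,3)$ and gives an escape.

From now on $a,c>0$. If $b\ne0$, the definition of $e$ gives
$$e=\frac{a}{b^2}\Big(c+\frac{a'}a-\frac{b'}b\Big)=\frac{ac}{b^2}\big(1+O(1/x)\big). \tag{3}$$

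*Step 2: $b=0$ or $e(+\infty)>1/4$.* In the latter case $\lambda_+=+\infty$. By (3), $b^2\le4(1-\varepsilon)^2ac$ for some $\varepsilon\in(0,1)$. Hence
$$a-by+cy^2\ge\varepsilon(a+cy^2)\qquad\text{for all }y. \tag{4}$$
Thus $(y^2)'\le-2\varepsilon a$, and there is no escape.

*Step 3: $e\le1/4$ for large $x$.* Here $\lambda_+\le0$. The substitution $w=a/(by)$ turns (2) into
$$w'=\frac{b^2}{a}\,w\Big(\big(w-\tfrac12\big)^2+e-\tfrac14\Big). \tag{5}$$
A solution starting in $(0,\frac12)$ stays there and gives an escape. This step is also valid when $c=0$.

*Step 4: $e>1/4$ and $e\to1/4$.* Put
$$\tau=4C,\qquad \kappa=\frac{b^2}{4ac}=1+O(1/x),\qquad \zeta=\tau\big(w-\tfrac12\big).$$
Then $\tau\to\infty$, and (5) becomes
$$\tau\frac{d\zeta}{d\tau}=\zeta+\kappa w\,(\zeta^2+\Lambda),\qquad w=\frac12+\frac\zeta\tau. \tag{6}$$

Suppose $\lambda_+\le1$. Since $\Lambda$ is rational, $\Lambda\le1+O(1/x)$. Let $\delta=1/\log\tau$. On the curve $\zeta=-1-\delta$, the right side of (6) is at most
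$$\tfrac12\delta^2+O(1/x)<\delta^2=\tau\frac{d}{d\tau}(-1-\delta).$$
A solution with $w>0$ that starts below this curve stays below it. It satisfies $0<w<\frac12$ and gives an escape.

Suppose $\lambda_+>1$ and that there is an escape $w$. By (5),
$$\frac{dw}{d\tau}=\kappa w\Big(\big(w-\tfrac12\big)^2+e-\tfrac14\Big),$$
so $|w|$ is strictly increasing. If $w<0$ or $w>\frac12$ at some point, then $d|w|/d\tau\ge \gamma|w|^3$ from there on, for some $\gamma>0$, and $w$ blows up. Hence $0<w<\frac12$. The same equation now forces $w\to\frac12$.

Minimizing the right side of (6) as a quadratic in $\zeta$, with the coefficient $\kappa w$ held fixed, gives
$$\tau\frac{d\zeta}{d\tau}\ge\kappa w\Lambda-\frac1{4\kappa w}\longrightarrow\frac{\lambda_+-1}2>0.$$
Thus $\zeta\to+\infty$, contradicting $w<\frac12$. ∎

Lemma 4, Proposition 5 and the reflection prove **Theorem 1**.

## 3. Centers

Let the origin be a monodromic equilibrium of (1). Since $\dot x=y$, orbits turn clockwise, so $xa(x)>0$ for small $x\neq0$. Put
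$$G=\int_0^x aE^2,\qquad F=\int_0^x bE.$$
The function $G$ is an even power of a local analytic coordinate. Hence there is a unique analytic involution $\sigma$ near $0$ with $\sigma(0)=0$, $\sigma'(0)=-1$ and $G\circ\sigma=G$. Below, "invariant" means invariant under $\sigma$.

**Lemma 6.** The following are equivalent:

1. the origin is a center;
2. $F$ is invariant;
3. one of (C1)–(C3) holds.

In case (C2), the forms $a\,dx$, $b\,dx$ and $c\,dx$ are invariant.

*Proof.* (1 ⇔ 2). The variable $Y=Ey-F$ satisfies $\dot Y=-aE$. Let $F_\pm(G)$ denote $F$ as a function of $G$ on $\pm x\ge0$. The arcs of orbits in these half-planes are graphs $G_\pm(Y)$ satisfying
$$dG/dY=-Y-F_\pm(G).$$
If $F_+=F_-$, the two equations agree and small orbits close up.

Otherwise, by analyticity, $F_+-F_-$ has a strict sign for small $G>0$. By symmetry assume it is positive. On a small closed orbit, $G_+$ and $G_-$ vanish at the same endpoints $Y_1<0<Y_0$. Near either endpoint, comparison for the equations $dY/dG=-1/(Y+F_\pm(G))$ gives $Y_+(G)>Y_-(G)$. So $G_+-G_-$ is negative near $Y_1$ and positive near $Y_0$. But its derivative at every interior zero is $F_--F_+<0$, a contradiction.

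(3 ⇒ 2). Case (C1) is trivial. In case (C2), both $F$ and $G$ are functions of $r$. The local involution preserving $r$ therefore equals $\sigma$ and preserves $F$. This also proves the last assertion of the lemma. For $b\ne0$ we have
$$\frac{dG}{dF}=\frac{aE}b,\qquad \frac{d^2G}{dF^2}=e. \tag{7}$$
In case (C3), $F$ has a strict extremum at $0$ and $G$ is a polynomial in $F$. The same argument applies with $F$ in place of $r$.

(2 ⇒ 3). Assume $b\ne0$. Invariance of $F$ forces $b$ to change sign at $0$, and it makes both functions in (7) invariant. If $e$ is constant, we have (C3).

Otherwise $e\circ\sigma=e$ shows that $\sigma$ is algebraic. Then $C\circ\sigma-C$ is algebraic, and so is its exponential, which equals $(a/b)/((a/b)\circ\sigma)$. A nonconstant algebraic function has a pole on its compact Riemann surface, and its exponential has an essential singularity there. So $C\circ\sigma-C$ is constant, and hence zero.

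It follows that $E$ is invariant, and so are the forms $a\,dx$, $b\,dx$, $c\,dx$ and their primitives. The invariant rational functions thus form a subfield of $\mathbb R(x)$ containing $\mathbb R$ and a nonconstant polynomial. By the polynomial form of Lüroth's theorem [9, Chapter 1], any such field is $\mathbb R(r)$ for a polynomial $r$, and the polynomials in it are those in $\mathbb R[r]$.

Normalize $r(0)=0$. Since $r$ is invariant and $\sigma'(0)=-1$, its order at $0$ is even. Scaling $r$ and differentiating the three primitives gives (C2). ∎

**Proof of Theorem 2.** A global center is the only equilibrium and admits no escape. Necessity therefore follows from Proposition 5 and Lemma 6.

Conversely, the conditions make the origin a center and the only equilibrium, and they exclude escapes. In each open quadrant $x$ is monotone. An orbit remaining there would be bounded, because there is neither blow-up nor escape. It would then tend to an equilibrium, which is impossible since the only equilibrium is a center.

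The axes are crossed transversally and clockwise, so every nonconstant orbit turns around the origin. The return map is thus defined and analytic on the whole positive $y$-axis. It is the identity near $0$, hence everywhere. ∎

## 4. Non-isochronicity

The family (C2) can be excluded without looking at large orbits.

**Lemma 7.** If the origin is an isochronous center of (1), and $a\,dx$, $b\,dx$, $c\,dx$ are invariant, then $c=0$.

*Proof.* If $T$ is the period and $J\neq0$ is the linear part, then $\exp(TJ)=I$. Hence $a'(0)=\det J>0$. Rescale time so that $a'(0)=1$.

*Reduction to odd coefficients.* In the local coordinate $\xi=(x-\sigma(x))/2$, the involution is $\xi\mapsto-\xi$. Write
$$a\,dx=\tilde a\,d\xi,\qquad b\,dx=\tilde b\,d\xi,\qquad c\,dx=\tilde c\,d\xi.$$
Then $\tilde a,\tilde b,\tilde c$ are odd functions of $\xi$, and the system
$$\dot\xi=y,\qquad\dot y=-\tilde a+\tilde by-\tilde cy^2 \tag{8}$$
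has the same orbits as (1). The map $(x,y)\mapsto(\sigma(x),y)$ preserves each small orbit and reverses its orientation. Therefore
$$\oint\frac{dx}y=-\oint\frac{d\sigma}y=\oint\frac{d\xi}y,$$
and (8) is isochronous too.

*Sabatini's coordinates.* Define
$$u=\int_0^\xi E\,d\xi,\qquad h=\frac uE,\qquad \varphi=\frac1{u^2}\int_0^\xi\tilde b\,uE\,d\xi,\qquad K=\frac{\tilde a}h-\varphi^2.$$
These functions are analytic at $0$. The first three are odd, $K$ is even, and $K(0)=1$. Differentiation gives
$$h_\xi=1-\tilde ch,\qquad h\varphi_\xi=\tilde b-2\varphi. \tag{9}$$
With $v=Ey-u\varphi$, system (8) becomes
$$\dot u=v+\varphi u,\qquad \dot v=-Ku+\varphi v.$$
Writing $(u,v)=\rho(\sin\theta,\cos\theta)$, we get
$$\dot\theta=1+(K-1)\sin^2\theta.$$
The period tends to $2\pi$ at the origin, so it equals $2\pi$. If $K\not\equiv1$, the even analytic function $K-1$ has one strict sign for small $\xi\neq0$, and small orbits cannot have period $2\pi$. Hence
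$$\tilde a=h(1+\varphi^2). \tag{10}$$

*Counting poles.* The involution $\sigma$ preserves the polynomial $\int_0^xa$. So $\sigma,\xi,\tilde a,\tilde b,\tilde c$ are algebraic functions of $x$. Differentiating (10) and using (9) gives
$$\tilde a_\xi+\tilde a\tilde c=1+2\tilde b\varphi-3\varphi^2.$$
Thus $\varphi$ is algebraic, and by (10) so is $h$. Take a compact connected Riemann surface on which $x,\sigma,h$ are meromorphic. On it we have
$$C(\sigma)=C(x),\qquad dh+h\,dC=d\xi.$$

Suppose $c\ne0$. Since $C$ is invariant, $q=\deg C\ge2$. By the first identity, $\sigma$ and $x$ have the same poles with the same orders.

At a point where $x$ is finite, $dC$ and $d\xi$ are holomorphic. There $h$ has no pole, since otherwise the pole of $dh$ could not cancel.

At a pole of $x$ of order $p$, the form $dC$ has a pole of order $qp+1$, while $d\xi$ has a pole of order at most $p+1$. There $h$ vanishes, since otherwise $h\,dC$ would have a pole of higher order than both $dh$ and $d\xi$.

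So $h$ is holomorphic on a compact surface and has a zero. Hence $h\equiv0$, contradicting (9). ∎

**Proof of Theorem 3.** Translate the center to the origin. By Lemma 4, $m\le2$.

*Case $c\ne0$.* By Lemmas 6 and 7, either $b=0$ or $e$ is constant. By Steps 1 and 3 of Proposition 5, applied at both ends, $a$ and $c$ have odd degree and positive leading coefficient, and $e>1/4$ if $b\ne0$.

Apply (4) at both ends. For every $M>0$ there is an $L$ such that
$$|\dot y|\ge M(1+y^2)\qquad\text{for }|x|\ge L.$$
The closed orbits are nested and fill the punctured plane. So for every $N$, one of them surrounds the rectangle $[-L,L]\times[-N,N]$. In each quadrant $x$ is monotone along this orbit. It spends time at most $\pi/M$ there with $|x|\ge L$, and at most $L/N$ with $|x|\le L$. Its period is therefore at most
$$4\pi/M+4L/N.$$
This can be made arbitrarily small, so the period is not constant.

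*Case $c=0$.* Now $E=1$, and Lemma 6 shows that $a\,dx$ and $b\,dx$ are invariant. After rescaling time, (10) holds with $h=u=\xi$:
$$a=\xi\xi'(1+\varphi^2),\qquad\varphi=\xi^{-2}\int_0^xb\,\xi\,dx.$$
Since $xa(x)>0$ for all $x\ne0$, the polynomial equation $G\circ\sigma=G$ defines $\sigma$ analytically on $\mathbb R$. These identities therefore hold on $\mathbb R$. At infinity $\sigma\sim-x$ and $\sigma'=a/(a\circ\sigma)\to-1$, so $\xi\sim x$ and $\xi'\to1$.

Suppose $b\sim\beta x^l$ with $\beta\ne0$. Then $l\geq1$, because $b(0)=0$. We obtain
$$\varphi\sim\frac{\beta x^l}{l+2},\qquad a\sim\frac{\beta^2x^{2l+1}}{(l+2)^2},\qquad e\to\frac{l+1}{(l+2)^2}<\frac14.$$
Step 3 of Proposition 5 gives an escape, a contradiction. Hence $b=0$ and $a\sim x$. As $a(0)=0$, we have $a=x$. ∎

This proof does not use Step 4 of Proposition 5. Moreover, Lemmas 6 and 7 are local: any isochronous center with $m=2$, global or not, must have $b=0$ or constant $e$. This restricts, but does not settle, Problem 4 of Volokitin and Ivanov [10].

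## 5. The formulations in [1]

Let $\mathbb F=\mathbb R((x^{-1/2}))$ be the field of formal Laurent series in $x^{-1/2}$. Signs, limits and the symbols $O,o$ refer to leading terms at $+\infty$. In particular $f'=O(f/x)$ for $f\in\mathbb F$.

**Lemma 8.** Let $ac\ne0$. Equation (2) has no solution in $\mathbb F$ if and only if $ac>0$ for large $x$ and either $b=0$ or $\lambda_+>1$.

*Proof.* If $b=0$, then $Z=y^2$ satisfies $Z'/2+cZ=-a$. This equation has a unique solution in $\mathbb F$. It lies in $\mathbb R((1/x))$ and has the same leading term as $-a/c$. It is a square in $\mathbb F$ exactly when $ac<0$.

Let $b\ne0$. By (3), $\lambda_+>1$ implies $ac>0$. We must therefore show that (5) has a nonzero solution exactly when $\lambda_+\le1$. Keep the notation $\tau,\kappa,\zeta$ of Step 4. Equation (6) is valid formally, with $\tau\,d/d\tau=(C/c)\,d/dx$.

*Suppose $\lambda_+>1$*, and let $w\neq0$ be a solution. By (3) and (5),
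$$\big(w-\tfrac12\big)^2+\big(e-\tfrac14\big)=\frac a{b^2}\frac{w'}w=O(e/\tau).$$
Both terms on the left are nonnegative, so $e\to\frac14$ and $w\to\frac12$. Then $w'/w=O((w-\frac12)/x)$, and the same equation gives $\zeta^2+\Lambda=O(\zeta)$. Thus $\zeta$ has a finite limit $\zeta_0$, and $\lambda_+$ is finite. The constant term of (6) is
$$(\zeta_0+1)^2=1-\lambda_+, \tag{11}$$
which is impossible.

*Suppose $-\infty<\lambda_+\le1$.* Then $\kappa\to1$. Seek $\zeta=\sum_{j\ge0}\zeta_jx^{-j}$, taking the root $\zeta_0=-1+\sqrt{1-\lambda_+}$ of (11). For $j\ge1$, the coefficient of $x^{-j}$ in (6) expresses
$$\big(1+\zeta_0+j/\deg C\big)\,\zeta_j$$
in terms of earlier coefficients. The factor in parentheses is positive, so a solution exists.

*Suppose $\lambda_+=-\infty$.* Let $s=\sqrt{1/4-e}>0$ in $\mathbb F$, and let $\vartheta=s/(s+\frac12)$. Seek $w=\frac12+s(1+z)$ with $z=o(1)$. Equation (5) becomes
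$$z=-\frac{z^2}2+\frac a{2b^2s^2}\Big(\vartheta\frac{s'}s+\frac{(\vartheta z)'}{1+\vartheta z}\Big).$$
We have $\vartheta=O(1)$, $e=(\frac12-s)(\frac12+s)$ and $\tau^2s^2=-\Lambda\to\infty$. Hence
$$\frac{a\vartheta}{b^2s^2x}=O\Big(\frac{1/2-s}{\tau s}\Big)=o(1).$$
The right side of the equation for $z$ is therefore a contraction of $\{z=o(1)\}$ in the $x^{-1/2}$-adic metric. Its fixed point gives a solution. ∎

### Monodromy

Let $n=\max(\deg a,\deg b,\deg c)$, and put $Q(y)=a_n-b_ny+c_ny^2$, where subscripts denote coefficients of $x^n$. For $ac\neq0$,
$$\text{no escape at }+\infty\iff Q\ge0\text{ on }\mathbb R\text{ and (2) has no solution in }\mathbb F. \tag{12}$$
Indeed, the conditions of Proposition 5 give $a_n,c_n\ge0$ and, by (3), $b_n^2\le4a_nc_n$. Conversely, $Q\ge0$ forces $a_n>0$ or $c_n>0$, so $ac>0$ implies $a,c>0$. Lemma 8 gives the rest.

By leading terms, a formal solution with a finite limit tends to a root of $Q$, and an unbounded one requires $c_n=0$. The right side of (12) thus splits into three cases:

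1. $Q$ is a positive constant, and no formal solution has $1/y\to0$.
2. $Q$ is a positive quadratic without real roots.
3. $Q\geq0$ has a double root $y_*$, and no formal solution tends to $y_*$.

The reflection replaces $Q$ by $(-1)^{n+1}Q$. Imposing (12) at both ends therefore says that $n$ is odd and one of these cases holds for both signs of $x$. With $1/x$ as coordinate, these are conditions (F1)–(F3) of [1]. This proves [1, Theorem 2.1].

### Global centers

Assume $xa(x)>0$ for $x\ne0$. Specializing (M) to the three families of Theorem 2 gives conditions (G1)–(G3) of [1, Theorem 3.2].

**(G1).** In case (C1), (M) says that $a$ and $c$ have odd degree and positive leading coefficient.

**(G2).** In case (C2), $r'$ vanishes only at $0$, so $r\to+\infty$ at both ends. For $b\ne0$, substitution gives $\Lambda=\hat\Lambda\circ r$, where $\hat\Lambda$ is formed from $(\hat a,\hat b,\hat c)$. Thus (M) says that the system with coefficients $(\hat a,\hat b,\hat c)$ has no escape at $+\infty$. The three cases of (12) for that system are (G2i)–(G2iii).

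**(G3).** Constancy of $e$ is the form in which [1] uses Darboux integrability; see its Remark 3.2. In this case (3) gives $\deg a+\deg c=2\deg b$. Condition (M) then says that the leading coefficients $\alpha,\beta,\gamma$ of $a,b,c$ satisfy $\alpha,\gamma>0$ and $\beta^2<4\alpha\gamma$.

The sign change in (C3) is automatic under the hypotheses of [1], which give $\operatorname{ord}_0a=2\nu-1$ and $\operatorname{ord}_0b\ge\nu$. Indeed, (7) gives $aE/b=eF+k_0$ with $k_0$ constant. If $k_0=0$, then $\operatorname{ord}_0b=\nu-1$, which is excluded. So $k_0\neq0$, and $b$ has the same odd order as $a$.

Finally, one normalization in [1] needs adjusting for nilpotent centers. It requires $k=\nu$ in (C2), whereas other values of $k$ must be allowed. For example, take $a=b=x^3$ and $c=x+x^3$. Here $\nu=2$, and $e=1+x^{-2}$ is not constant. The origin is a global center by Theorem 2 with $r=x^2$. No $r$ of order $4$ can be used, because $r'$ must divide $c$.

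## References

1. C. Christopher, J. Zhang, W. Zhang, *Global center of polynomial Newton system and its non-isochronicity*, arXiv:2602.07315 (2026).
2. C. Chicone, M. Jacobs, *Bifurcation of critical periods for plane vector fields*, Trans. Amer. Math. Soc. 312 (1989), 433–486.
3. C. Christopher, J. Devlin, *On the classification of Liénard systems with amplitude-independent periods*, J. Differential Equations 200 (2004), 1–17.
4. C. Christopher, D. Schlomiuk, *On general algebraic mechanisms for producing centers in polynomial differential systems*, J. Fixed Point Theory Appl. 3 (2008), 331–351.
5. J. Sugie, T. Hara, *Nonlinear oscillations of second order differential equations of Euler type*, Proc. Amer. Math. Soc. 124 (1996), 3173–3181.
6. L. A. Cherkas, *Conditions for a Liénard equation to have a center*, Differential Equations 12 (1976), 201–206.
7. C. Christopher, *An algebraic approach to the classification of centers in polynomial Liénard systems*, J. Math. Anal. Appl. 229 (1999), 319–329.
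8. M. Sabatini, *On the period function of Liénard systems*, J. Differential Equations 152 (1999), 467–487; corrigendum, 255 (2013), 759.
9. A. Schinzel, *Polynomials with Special Regard to Reducibility*, Cambridge University Press, 2000.
10. E. P. Volokitin, V. V. Ivanov, *Isochronicity and commutation of polynomial vector fields*, arXiv:math/9909091 (1999).
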